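\documentclass[11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Ramsey numbers of long hypergraph paths, good or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k$-uniform hypergraphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $N$ for which each red/blue-colouring of $K_N^{(k)}$ has a red $G$ or a blue $H$. Boyadzhiyska and Lo determined it asymptotically when $G$ is a long loose path, and when $G$ is a long $3$-uniform tight path and $H$ comes from a transitive tournament.

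We determine the asymptotics for every uniformity $k$, every type of $\ell$-path and every fixed $H$. For the $\ell$-path on $n$ vertices the answer is $(\lambda_\ell(H)+o(1))n$, where $\lambda_\ell(H)$ is the supremum of the constants given by blow-ups of finite colourings. When $\ell=2$, which includes $3$-uniform tight paths, the supremum is attained by a blow-up with boundedly many parts, so it is rational and computable. For $k=3$ its smallest values are $1$, $5/3$ and $2$, and we characterise when each occurs.

For transitive tournament hypergraphs, we also reduce the error term of Boyadzhiyska and Lo from $o(n)$ to a constant.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(G,H)$ of two $k$-uniform hypergraphs, or \emph{$k$-graphs}, is the least $N$ such that, however the edges of $K_N^{(k)}$ are coloured red and blue, there is a red copy of $G$ or a blue copy of $H$. This paper is about the case in which $H$ is fixed and $G$ is a long path.

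Let $\chi(H)$ be the least number of colours in a vertex colouring of $H$ with no monochromatic edge, and let $\sigma(H)$ be the least size of a class in such a colouring. Burr~\cite{Burr} noted that colourings made of disjoint red cliques give
\begin{equation}\label{eq:burr}
R(G,H)\ge(\chi(H)-1)(v(G)-1)+\sigma(H)
\end{equation}
for connected $G$ with $v(G)\ge\sigma(H)$. If equality holds, $G$ is called \emph{$H$-good}. For graphs, this settles the problem.

\begin{thm}[Burr~\cite{Burr}]
If $H$ is a graph, then all sufficiently long paths are $H$-good.
\end{thm}

Now let $k\ge3$ and $1\le\ell<k$, and put $d=k-\ell$. For $n\equiv\ell\pmod d$, the \emph{$\ell$-path} $P^{(k)}_{n,\ell}$ has vertices $v_1,\dots,v_n$ and edges $\{v_{id+1},\dots,v_{id+k}\}$ for $0\le i\le(n-k)/d$. It is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$. We call $\ell$-paths \emph{asymptotically $H$-good} if $R(P^{(k)}_{n,\ell},H)=(\chi(H)-1+o(1))n$.

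Balogh, Clemen, Skokan, and Wagner~\cite{BCSW} proved that long tight paths are good for the Fano plane. Boyadzhiyska and Lo~\cite{BL} showed that loose paths always come within an additive constant of \eqref{eq:burr}, whereas for $\ell\ge2$ the bound is often wrong by a linear term. For tight paths they found the asymptotics for one family. The $3$-graph $H(TT_\chi,m)$ has classes $A_1,\dots,A_\chi$ of size $m$, and its edges are the triples with two vertices in $A_i$ and one in $A_j$ for some $i<j$. Let $\vec R(\chi)$ be the least order that forces a tournament to contain a transitive subtournament on $\chi$ vertices.

\begin{thm}[Boyadzhiyska and Lo~\cite{BL}]\label{thm:BL}
Fix $m\ge2$. Then $R(P^{(3)}_{n,2},H(TT_2,m))\le(1+o(1))n$, and for each fixed $\chi\ge3$,
\[R(P^{(3)}_{n,2},H(TT_\chi,m))\le\bigl(\tfrac23+o(1)\bigr)(\vec R(\chi)-1)n.\]
If $\chi\ge3$ and $m\ge\vec R(\chi)$, then this Ramsey number exceeds $(\frac23n-3)(\vec R(\chi)-1)$.
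\end{thm}

They asked about the range $2\le\ell\le k-2$, about tight paths of higher uniformity, about an exact form of Theorem~\ref{thm:BL}, and about how large $R(P^{(3)}_{n,2},H)/n$ can be. They also asked for a lower bound better suited to hypergraphs than \eqref{eq:burr}. We give such a bound and prove that it is always asymptotically tight.

\subsection{Results}

Throughout, $H$ is a fixed $k$-graph with at least one edge. Our lower bound comes from blowing up the following finite objects.

\begin{mydef}
A \emph{template} $T$ is a finite non-empty set $V(T)$ with a red/blue-colouring of its $k$-element multisets. We write $H\to T$ if some map $V(H)\to V(T)$ sends every edge to a blue multiset. Otherwise $T$ is \emph{$H$-free}.
\end{mydef}

In an $H$-free template all constant multisets are red. The length of the red paths in a blow-up is governed by a linear programme. For $p\in[k]$, let $d_p$ be the number of elements of $[k]$ congruent to $p$ modulo $d$, and put $\omega_p=1/(dd_p)$. Then $\sum_p\omega_p=1$ and $\omega_p>1/(2k)$. For tight paths, $\omega_p=1/k$.

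\begin{mydef}\label{def:value}
An \emph{arc} of $T$ is a tuple $a=(a_1,\dots,a_k)$ whose entries form a red multiset. We regard it as directed from its \emph{tail} $(a_1,\dots,a_\ell)$ to its \emph{head} $(a_{d+1},\dots,a_k)$. A \emph{component} is the set of arcs of a connected component of the resulting digraph on $V(T)^\ell$.

For a component $C$ and $x\in\mathbb R_{\ge0}^{V(T)}$, let $\nu(C,x)$ be the maximum of $\sum_{a\in C}f(a)$ over all $f\ge0$ with
\[\sum_{a\in C}\ \sum_{p:\,a_p=v}\omega_pf(a)\le x_v\qquad\text{for all }v\in V(T).\]
Let $\nu(T,x)=\max_C\nu(C,x)$ and $|x|=\sum_vx_v$. Finally, define
\[\lambda(T)=\sup\{|x|:\nu(T,x)\le1\},\qquad \lambda_\ell(H)=\sup\{\lambda(T):T\text{ is $H$-free}\}.\]
\end{mydef}

The template on $\chi(H)-1$ vertices whose only red multisets are the constant ones shows that $\lambda_\ell(H)\ge\chi(H)-1$. This is Burr's construction.

\subsubsection{General $\ell$-paths}

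Let $\lambda_{\ell,t}(H)$ be the largest value of $\lambda(T)$ among $H$-free templates on at most $t$ vertices. Our main result is the following.

\begin{thm}\label{thm:main}
For all $k\ge3$ and $1\le\ell<k$ and every $k$-graph $H$,
\[R(P^{(k)}_{n,\ell},H)=(\lambda_\ell(H)+o(1))n.\]
Moreover, $0\le1/\lambda_{\ell,t}(H)-1/\lambda_\ell(H)=O_k(\sqrt{(\log t)/t})$, uniformly in $H$.
\end{thm}

The constant $\lambda_\ell(H)$ is finite by Proposition~\ref{prop:degree} below, so it can be computed to any prescribed accuracy. For $\ell=2$ it can be computed exactly.

\begin{thm}\label{thm:finite}
For all $k\ge3$ and $\Lambda\ge1$ there is a computable $t_0=t_0(k,\Lambda)$ such that $\lambda_2(H)=\lambda_{2,t_0}(H)$ for every $k$-graph $H$ with $\lambda_2(H)\le\Lambda$. Thus $\lambda_2(H)$ is rational and computable, and for each $k$ it takes finitely many values below any bound. Furthermore, there is a finite list of templates, depending on $k$ and $\Lambda$, such that $\lambda_2(H)\le\Lambda$ if and only if $H\to T$ for every $T$ in the list.
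\end{thm}

In particular, for given $k$ and $\chi(H)$, asymptotic goodness of $2$-paths is equivalent to finitely many colouring conditions on $H$. For $\ell\ge3$ we do not know whether the supremum is attained. Theorem~\ref{thm:main} still gives explicit answers, such as the next one.

\begin{cor}\label{cor:middle}
Suppose that $H$ has a colouring with $\chi(H)$ colours in which every edge meets exactly two classes, each in at least $\ell$ vertices. Then $\ell$-paths are asymptotically $H$-good.
\end{cor}

For $k=3$, the largest possible constant is linear in the maximum vertex degree $\Delta(H)$. The lower bound below uses a hypergraph of Cooper and Mubayi~\cite{CM}; see also Nie~\cite{Nie}.

\begin{prop}\label{prop:degree}
We always have $\lambda_\ell(H)\le3k^2\Delta(H)$. For $m\ge5$ we have $\lambda_2(K_m^{(3)})\ge\frac13\lfloor\frac{m-1}4\rfloor^2$. Hence $\lambda_2(K_m^{(3)})=\Theta(m^2)$.
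\end{prop}

\subsubsection{Tight paths}

We first sharpen Theorem~\ref{thm:BL} itself.

\begin{thm}\label{thm:additive}
For $\chi\ge3$ and $m\ge2$,
\[R(P^{(3)}_{n,2},H(TT_\chi,m))\le\tfrac23(\vec R(\chi)-1)n+O(1).\]
When $m\ge\vec R(\chi)$, this is tight up to the additive constant.
\end{thm}

The case $\chi=2$ is part of a dichotomy that holds in every uniformity.

\begin{thm}\label{thm:two}
Suppose that, for every $j\in[k-1]$, some set of vertices meets each edge of $H$ in exactly $j$ vertices. Then $R(P^{(k)}_{n,k-1},H)=n+O(1)$. Otherwise $\lambda_{k-1}(H)\ge1+2/k$.
\end{thm}

Finally, we find all $3$-graphs with $\lambda_2(H)<7/3$. Let $B_1,B_2$ be the templates on $[2]$, and $B_3,B_4,B_5$ the templates on $[3]$, with these blue multisets:
\begin{gather*}
B_1:\ 112;\qquad B_2:\ 112,122;\qquad B_3:\ 122,233,311,123;\\
B_4:\ 112,113,223,123;\qquad B_5:\ 112,122,113,223.
\end{gather*}
The condition $H\to B_4$ says that $H$ has a linearly ordered $3$-colouring in the sense of~\cite{BBB}.

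\begin{thm}\label{thm:small}
Every $3$-graph $H$ has $\lambda_2(H)\in\{1,5/3,2\}$ or $\lambda_2(H)\ge7/3$. More precisely:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\lambda_2(H)=1$ if and only if $H\to B_1$;
\item $\lambda_2(H)\le5/3$ if and only if $H\to B_2$, $H\to B_3$ and $H\to B_4$;
\item $\lambda_2(H)\le2$ if and only if $H\to B_4$ and $H\to B_5$.
\end{enumerate}
\end{thm}

Parts (a) and (c) characterise asymptotic goodness of tight paths for $3$-graphs of chromatic number two and three, respectively. Checking the conditions shows, for example, that $\lambda_2(H)=5/3$ for the tight cycle on five vertices and that $\lambda_2(K_4^{(3)})=2$.

\subsection{Notation}

A \emph{colouring} $G$ is a red/blue-edge-coloured complete $k$-graph. Definition~\ref{def:value} applies to colourings as well, using only tuples of distinct vertices, and we write $\nu(G)=\nu(G,\one)$. An $\ell$-tuple \emph{lies in} a component if it is the tail or head of one of its arcs.

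For a function $w$ on the vertices, put $w(a)=\sum_p\omega_pw(a_p)$ and $\langle w,x\rangle=\sum_vw(v)x_v$. A \emph{cover} of $C$ is a function $w$ with values in $[0,2k]$ such that $w(a)\ge1$ for all $a\in C$. By linear programming duality,
\begin{equation}\label{eq:dual}
\nu(C,x)=\min\{\langle w,x\rangle:w\text{ is a cover of }C\}.
\end{equation}
The cap $2k$ costs nothing, because $2k\omega_p>1$.

We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$, and $z^+=\max\{z,0\}$. The $O(1)$ terms do not depend on $n$. We use the inequalities of Chernoff and Hoeffding (the latter also for sampling without replacement) and the Local Lemma; see~\cite{AS,Hoe}.

\paragraph{Organisation of the paper}
Section~\ref{sec:lower} contains the constructions and Section~\ref{sec:tools} collects our tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Section~\ref{sec:templates} studies the optimal templates, and Section~\ref{sec:tight} contains the bounds with constant error. Section~\ref{sec:conclusion} lists what remains open.

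\section{Lower bound proofs}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $T$ is $H$-free, then $R(P^{(k)}_{n,\ell},H)\ge\lambda(T)n-O_T(1)$.
\end{prop}

\begin{proof}
The constant arcs show that $\nu(T,x)\le1$ implies $x\le\one$. So by compactness some $x$ has $\nu(T,x)\le1$ and $|x|=\lambda(T)$. Replace each $v\in V(T)$ by a set $V_v$ of size $\lfloor x_v(n-\ell-1)\rfloor$, and give each $k$-set the colour of the multiset onto which it projects. There is no blue $H$.

A red $\ell$-path with $q$ edges projects to arcs $a^1,\dots,a^q$ of a single component. Let $w$ be a cover of this component with $\langle w,x\rangle\le1$. A vertex of the path occupies congruent positions modulo $d$ in all the edges containing it. If $p$ is one of these positions, there are at most $d_p$ such edges. Thus a vertex of $V_v$ contributes at most $w(v)/d$ to $\sum_iw(a^i)$, and
\[dq\le d\sum_iw(a^i)\le\sum_vw(v)|V_v|\le n-\ell-1.\]
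The path therefore has $dq+\ell<n$ vertices.
\end{proof}

\subsection{Tight paths}

Let $\ell=k-1$. If every arc of a component $C$ has at least $j$ entries equal to $v$, then weight $k/j$ on $v$ is a cover, so
\begin{equation}\label{eq:star}
\nu(C,x)\le kx_v/j.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}]
Suppose that no set meets every edge of $H$ in exactly $j$ vertices, where $j\in[k-1]$. Consider the template on $\{0,1\}$ whose only blue multiset is the one with exactly $j$ ones. It is $H$-free. An arc with fewer than $j$ ones has fewer than $j$ ones in its tail and head, while an arc with more than $j$ ones has at least $j$ in both. So no component contains arcs of both kinds. By \eqref{eq:star}, we may take $x_1=(j+1)/k$ and $x_0=(k-j+1)/k$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:small}]
The table lists the red multisets of each template in groups. Multisets from different groups have no pair in common, so every component stays within one group. By \eqref{eq:star}, each given $x$ has $\nu(B_i,x)\le1$.
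\[
\begin{array}{c|l|c|c}
&\text{red multisets}&x&|x|\\\hline
B_1&111\ \mid\ 122,222&(1,\frac23)&5/3\\
B_2&111\ \mid\ 222&(1,1)&2\\
B_3&111,112\ \mid\ 222,223\ \mid\ 333,331&(\frac23,\frac23,\frac23)&2\\
B_4&111\ \mid\ 122,222\ \mid\ 133,233,333&(1,\frac23,\frac23)&7/3\\
B_5&111\ \mid\ 222\ \mid\ 123,133,233,333&(1,1,\frac13)&7/3
\end{array}
\]
Hence, if $B_i$ is $H$-free, then $\lambda_2(H)$ is at least the number in the last column.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:degree}]
Let $q=\lfloor(m-1)/4\rfloor$ and $V(T)=[q]^2$. The red multisets are the constant ones and the \emph{corners} $\{(a,b),(a',b),(a,b')\}$ with $a'>a$ and $b'>b$. In a corner-free set, every point is last in its row or last in its column, so there are at most $2q$ points. A map witnessing $K_m^{(3)}\to T$ would be at most two-to-one and have corner-free image. As $m>4q$, there is no such map.

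Any two points of a corner have its apex $(a,b)$ as their coordinatewise minimum. So all arcs of a component have a common entry. By \eqref{eq:star}, we may take $x=\frac13\one$.
\end{proof}

\section{Tools}\label{sec:tools}

A family $\mathcal A$ of disjoint vertex sets in a colouring is \emph{homogeneous} if the colour of an edge in their union depends only on the sizes of its intersections with the sets. If the sets have size at least $k$, this defines a template $T(\mathcal A)$ with vertex set $\mathcal A$. If they also have size at least $v(H)$ and there is no blue $H$, then $T(\mathcal A)$ is $H$-free. The following fact is the product version of Ramsey's theorem~\cite{GRS}.

\begin{fact}\label{fact:ramsey}
For all $k,s,m$ there is $M$ such that any $s$ disjoint $M$-sets in a colouring have subsets of size $m$ that form a homogeneous family.
\end{fact}

\begin{fact}\label{fact:turan}
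A $k$-graph on $N$ vertices with more than $n\binom N{k-1}$ edges contains a tight path on $n$ vertices.
\end{fact}

To see this, repeatedly delete the edges through a $(k-1)$-set that lies in at most $n$ of them, and then build the path greedily in what remains. We also need three published results.

\begin{thm}[Erd\H os~\cite{Erd}; Erd\H os and Simonovits~\cite{ES}]\label{thm:erdos}
Let $1/N\ll\xi'\ll\xi,1/L,1/J$. Every set of at least $\xi N^L$ sequences of $L$ distinct elements of an $N$-set contains at least $\xi'N^{LJ}$ products $A_1\times\dots\times A_L$ of disjoint ordered $J$-sets.
\end{thm}

\begin{thm}[Vapnik and Chervonenkis~\cite{VC}]\label{thm:VC}
For every $\eta>0$ there is a computable $c_\eta\ge1/\eta$ with the following property. Take $t\ge c_\eta(s+1)$ independent samples from a finitely supported distribution on $\mathbb R^s$. With probability at least $1/2$, the proportion of samples in every open half-space is within $\eta$ of its measure.
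\end{thm}

\begin{thm}[Bustamante, Corsten, Frankl, Pokrovskiy, and Skokan~\cite{BCFPS}]\label{thm:cycles}
For all $k,r,\alpha$ there is $c$ such that the vertex set of every $r$-edge-coloured $k$-graph with independence number at most $\alpha$ can be partitioned into at most $c$ monochromatic tight cycles. Single vertices count as cycles.
\end{thm}

\subsection{Winding around an arc}

Put $\kappa=d\cdot k!$. The \emph{capacity} of a tuple of sets $(A_1,\dots,A_k)$ is $\min_p|A_p|/\omega_p$. Deleting a vertex lowers it by at most $2k$.

\begin{lem}\label{lem:wind}
\begin{enumerate}[label=\normalfont(\alph*)]
\item In a template or a colouring, every arc lies on a closed directed walk. Hence components are strongly connected.
\item Let $A_1,\dots,A_k$ be disjoint sets in a colouring, of capacity $z\ge2\kappa$, such that every member of $A_1\times\dots\times A_k$ is an arc. Then any two disjoint tuples in $A_1\times\dots\times A_\ell$ are the first and last $\ell$ vertices of a red $\ell$-path in $\bigcup_pA_p$ with at least $z-2\kappa$ vertices.
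\end{enumerate}
\end{lem}

\begin{proof}
Define $\pi\colon\mathbb N\to[k]$ by letting the positive members of each residue class modulo $d$ run cyclically through the members of that class in $[k]$, in increasing order. Then $\pi$ is the identity on $[k]$ and maps each interval $\{id+1,\dots,id+k\}$ bijectively onto $[k]$. It has period $\kappa$, and takes the value $p$ exactly $\omega_p\kappa$ times in each period.

For (a), the sequence $a_{\pi(1)}a_{\pi(2)}\cdots$ describes a periodic walk starting with the arc $a$. For (b), let $i=\lfloor z/\kappa\rfloor-1$ and choose $i\kappa+\ell$ distinct vertices, the $j$th from $A_{\pi(j)}$, with the prescribed ends. This needs at most $(i+1)\omega_p\kappa\le|A_p|$ vertices of $A_p$.
\end{proof}

Let $\mathcal A$ be a homogeneous family in $G$. A \emph{lift} of an arc $(A_1,\dots,A_k)$ of $T(\mathcal A)$ is a tuple of distinct vertices in $A_1\times\dots\times A_k$.

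\begin{lem}\label{lem:lift}
If all sets in $\mathcal A$ have size at least $2k$, then all lifts of the arcs of a component of $T(\mathcal A)$ belong to one component of $G$.
\end{lem}

\begin{proof}
Given two arcs of the component, Lemma~\ref{lem:wind}(a) provides arbitrarily long directed walks that start with the first and end with the second. Write such a walk as a sequence of sets, and put the given lifts in its first and last $k$ places. Fill the other places one at a time, avoiding the at most $2k-2$ vertices at distance less than $k$. The result is a walk in $G$.
\end{proof}

We call this component of $G$ the \emph{image} of each of these arcs. It is determined by any one lift. So it is unchanged if we shrink the sets to size at least $2k$, or add or remove other sets.

\section{Upper bound for $\ell$-paths}\label{sec:upper}

The proof has two steps. First we show that a colouring with no long red path has a subcolouring of constant order with small $\nu$. Then we extract a template with small $\nu$ from that subcolouring.

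\subsection{From matchings to paths}

The next lemma is a form of the connected matching method of \L uczak~\cite{Luc}, developed for tight cycles by Allen, B\"ottcher, Cooley, and Mycroft~\cite{ABCM}. In place of regularity we use random subsets and blow-ups, in the spirit of Lang~\cite{Lang}, together with dependent random choice~\cite{FS}.

\begin{lem}\label{lem:path}
Let $1/N\ll1/L\ll\eps,1/k$ and $\beta>3\eps$. Let $G$ be a colouring on $N$ vertices with $\nu(G[S])\ge\beta L$ for every $L$-set $S$. Then $G$ has a red $\ell$-path on at least $(\beta-3\eps)N$ vertices.
\end{lem}

\begin{proof}
Note that $\beta\le1$. Let $J=dL^\ell+\ell$, and choose $1/N\ll1/M\ll\rho\ll\xi\ll1/L$ with $\kappa\mid M$. In this proof, tuples have distinct entries.

For disjoint $\ell$-tuples $y,z$, a \emph{$(y,z)$-path} is a red $\ell$-path beginning with $y$ and ending with $z$; its other vertices form its \emph{interior}. The pair $(y,z)$ is \emph{blocked} if some set of at most $\rho N$ vertices meets the interior of every $(y,z)$-path with at most $J$ vertices. Two disjoint tuples are \emph{linked} if they are not blocked in either order. Let $S$ be a uniformly random sequence of $L$ distinct vertices.

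\begin{clm}\label{clm:linked}
With probability at least $1/2$, any two disjoint $\ell$-tuples lying in the same component of $G[S]$ are linked.
\end{clm}

\begin{proof}
Suppose not. By the pigeonhole principle, there is a set $\mathcal S$ of at least $\xi N^L$ sequences that induce the same colouring of $[L]$ and contain, at the same positions, a blocked pair lying in one component. Fix a shortest directed walk between these positions in the colouring of $[L]$. It is a sequence of $j$ labels, where $2\ell\le j\le J$.

Theorem~\ref{thm:erdos} gives $\xi'N^{LJ}$ products $A_1\times\dots\times A_L\subseteq\mathcal S$ of ordered $J$-sets, where $\rho\ll\xi'$. In each product, replace the successive occurrences of each label $i$ by successive vertices of $A_i$. This gives a red $\ell$-path on $j$ vertices whose ends form a blocked pair. We obtain at least $\xi'N^j$ different such paths. But a blocked pair is joined by at most $j\rho N^{j-2\ell}$ paths on $j$ vertices, so there are at most $J\rho N^j$ in total, a contradiction.
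\end{proof}

Call a set $E$ of arcs \emph{$\xi$-cheap} if there is $w\colon V(G)\to[0,2k]$, of total weight at most $(\beta-\eps)N$, such that at most $\xi N^k$ arcs $a\in E$ have $w(a)<1$. Let $\Gamma(z)$ be the set of tuples linked to $z$, and let $E_z$ be the set of arcs with tail in $\Gamma(z)$.

\begin{clm}\label{clm:roots}
There are at least $\xi N^\ell$ tuples $z$ for which $E_z$ is not $2\xi$-cheap.
\end{clm}

\begin{proof}
Suppose not, and fix a witness $w_z$ for each $2\xi$-cheap $E_z$. Fix $\ell$ positions in $S$ and let $z$ be the tuple occupying them. The probability that $E_z$ is not $2\xi$-cheap is at most $2\xi$. Now condition on a $z$ for which it is. By Hoeffding's inequality, the other vertices of $S$ have total $w_z$-weight above $(\beta-\eps/2)L$ with probability at most $\exp(-\eps^2L/20k^2)$. They span an arc $a\in E_z$ with $w_z(a)<1$ with probability at most $3\xi L^k$.

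There are at most $L^\ell$ choices of positions. So some $S$ avoids all these events and has the property in Claim~\ref{clm:linked}. Let $C$ be a component of $G[S]$ and let $z$ lie in $C$. Every arc of $C$ disjoint from $z$ belongs to $E_z$. Raising $w_z$ to $2k$ on $z$ therefore gives a cover of $C$ whose weight on $S$ is at most $(\beta-\eps/2)L+2k\ell<\beta L$. Thus $\nu(G[S])<\beta L$, a contradiction.
\end{proof}

\begin{clm}\label{clm:Y}
There is a set $Y$ of $\ell$-tuples with the following properties. The set $E$ of arcs with tail in $Y$ is not $\xi$-cheap. For all disjoint $y,y'\in Y$ and every set $F$ of at most $\rho N/2$ vertices, there is a $(y,y')$-path on at most $4J$ vertices whose interior avoids $F$.
\end{clm}

\begin{proof}
Call a pair $(y,y')$ \emph{poor} if $|\Gamma(y)\cap\Gamma(y')|<\xi^3N^\ell/4$. Summed over all $z$, the number of poor pairs in $\Gamma(z)^2$ is at most $\xi^3N^{3\ell}/4$. So for some $z$ as in Claim~\ref{clm:roots}, this number is at most $\xi^2N^{2\ell}/4$. Let $Y$ consist of those $y\in\Gamma(z)$ that form a poor pair with at most $\xi N^\ell/2$ members of $\Gamma(z)$. Then $|\Gamma(z)\setminus Y|\le\xi N^\ell/2$, so $E$ is not $\xi$-cheap.

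As $w=0$ is not a witness for $E_z$, we have $|\Gamma(z)|>2\xi N^\ell$. Given $y,y'\in Y$, at least $\xi N^\ell$ tuples $y''$ therefore form a poor pair with neither. Since $\rho\ll\xi$, we can choose such a $y''$, and then $z_1\in\Gamma(y)\cap\Gamma(y'')$ and $z_2\in\Gamma(y'')\cap\Gamma(y')$, disjoint from each other and from $F$, $y$ and $y'$. Now join $y,z_1,y'',z_2,y'$ in this order. Choose each of the four interiors to avoid $F$, the five tuples and the earlier interiors.
\end{proof}

A \emph{box} is a tuple $(A_1,\dots,A_k)$ of disjoint sets, its \emph{classes}, with $|A_p|=\omega_pM$ and $A_1\times\dots\times A_k\subseteq E$. Give the boxes weights $f_B\ge0$ so that each vertex is in boxes of total weight at most $1$ and $\Phi=\sum_Bf_B$ is as large as possible. Then $\Phi\le N/M$. By duality, there is $w\colon V(G)\to\mathbb R_{\ge0}$ of total weight $M\Phi$ that gives every box weight at least $M$.

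The average of $w(a)$ over the arcs of a box is then at least $1$. So the arcs $a\in E$ with $w(a)<1$ contain no box, and by Theorem~\ref{thm:erdos} there are fewer than $\xi N^k$ of them. Capping $w$ at $2k$ creates no new such arcs. Since $E$ is not $\xi$-cheap, $M\Phi>(\beta-\eps)N$.

To make the boxes disjoint, draw $h=\lfloor L\Phi\rfloor\le LN/M$ of them independently, with probabilities $f_B/\Phi$. The number $D_v$ of drawn boxes containing $v$ is binomial with mean at most $L$. We may thus fix an outcome with $\sum_v(D_v-L)^+\le\sqrt LN$. Let each $v$ send $1/\max\{D_v,L\}$ to each drawn class containing it, counted with multiplicity, and let $g(A)$ be the amount received by $A$. Then $g(A)\le|A|/L$ and
\[\sum_A\bigl(|A|/L-g(A)\bigr)=\sum_v(D_v/L-1)^+\le N/\sqrt L.\]
Each vertex sends at most $1$, so Hall's theorem gives pairwise disjoint sets $A'\subseteq A$ with $|A'|=\lfloor g(A)\rfloor$. These shrunken boxes have total capacity at least
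\[hM/L-2k(N/\sqrt L+kh)\ge(\beta-2\eps)N.\]

Discard those of capacity less than $2\kappa$. In the $i$th remaining box, reserve $2\omega_p\kappa$ vertices of the $p$th class for each $p$. Among them choose two disjoint tails $y_i,y_i'$ of arcs of the box; these belong to $Y$. As $h(2\kappa+4J)\le\rho N/2$, Claim~\ref{clm:Y} gives disjoint $(y_i',y_{i+1})$-paths whose interiors avoid all reserved vertices. Delete these interiors from the boxes, and join $y_i$ to $y_i'$ inside the $i$th box by Lemma~\ref{lem:wind}(b). The resulting red $\ell$-path has at least $(\beta-2\eps)N-h(4\kappa+8kJ)\ge(\beta-3\eps)N$ vertices.
\end{proof}

\subsection{Finding a template}

Fact~\ref{fact:ramsey} produces templates, but it might select a part of the colouring where some component is unusually large. We avoid this by choosing sets in stages, each representative for all the components seen earlier. An argument in the style of the canonical Ramsey theorem~\cite{ER} then shows that the components seen later are harmless.

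\begin{lem}\label{lem:template}
For every $k$ there is $c_k$ such that the following holds. Let $0<\eps<1$, let $t\ge c_k\eps^{-2}\log(2/\eps)$, and let $L$ be large in terms of $\eps$, $t$ and $H$. If $G$ is a colouring on $L$ vertices with no blue $H$ and $\nu(G)\le\beta L$, where $\beta\le1$, then some $H$-free template $T$ on $t$ vertices has $\nu(T,\one)\le(\beta+\eps)t$.
\end{lem}

\begin{proof}
For each component $C$ of $G$, fix a cover $w_C$ of total weight at most $\beta L$. For a vertex set $A$, put $\hat w_C(A)=\max_{v\in A}w_C(v)$. Let $\delta=t^{-2k-1}$, let $b$ be large in terms of $t$ and $k$, and choose $L\gg M_0\gg\dots\gg M_b\ge\max\{2k,v(H)\}$.

We construct \emph{blocks} $\mathcal A_1,\dots,\mathcal A_b$, each a family of vertex sets with a probability distribution on it. After stage $r$, the sets in the first $r$ blocks have size $M_r$ and form a homogeneous family. Let $\mathcal C_r$ be the set of images of the arcs of its template, with $\mathcal C_0=\emptyset$.

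At stage $r+1$, round the values $w_C(v)$ for $C\in\mathcal C_r$ up to multiples of $\eps/4$, and partition the vertices outside the current sets into cells according to the rounded values. From each cell with at least $M_r$ vertices choose an $M_r$-set, and give it probability proportional to the size of the cell. These sets form $\mathcal A_{r+1}$. Then shrink all sets, old and new, by Fact~\ref{fact:ramsey}.

By induction, the numbers of sets and cells are bounded in terms of $r$, $k$ and $\eps$. So the constants $M_r$ can be chosen as stated, and the number of vertices ignored at each stage is bounded independently of $L$. Choose $A_r\in\mathcal A_r$ at random, independently for $r\in[b]$. Shrinking cannot increase $\hat w_C$, so
\begin{equation}\label{eq:typical}
\mathbb E\,\hat w_C(A_{r'})\le\beta+\eps/2\qquad\text{whenever $C\in\mathcal C_r$ and $r'>r$.}
\end{equation}

For a $k$-set $I\subseteq[b]$, let $\mathcal C(I)$ be the random set of images of arcs with all entries in $\{A_r:r\in I\}$. It has at most $k^k$ members. Call $C$ \emph{heavy for $I$} if $\mathbb P(C\in\mathcal C(I))\ge\delta$. List the heavy components as $h_1(I),\dots,h_q(I)$, where $q=k^k/\delta$, padding with a dummy symbol.

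Colour each $(k+1)$-subset and each $2k$-subset of $[b]$ by recording which equalities $h_i(I)=h_j(I')$ hold among its $k$-subsets, identified by their positions. Ramsey's theorem gives a set $X=\{r_1<\dots<r_{k+2t}\}$ on which both colourings are constant. Put $I_0=\{r_1,\dots,r_k\}$ and $Y=\{r_{k+1},r_{k+3},\dots,r_{k+2t-1}\}$.

\begin{clm}\label{clm:heavy}
A component that is heavy for two disjoint $k$-sets $I,I'\subseteq Y$ is heavy for $I_0$.
\end{clm}

\begin{proof}
Say $h_i(I)=h_j(I')$. For $p\in[k]$, obtain $I^p$ from $I$ by moving its $p$th element to the next element of $X$. The pairs $(I^p,I')$ and $(I,I')$ have the same order type, so $h_i(I^p)=h_j(I')=h_i(I)$. Now consider the colour of the $(k+1)$-set $I\cup I^p$. It shows that, in every $(k+1)$-subset of $X$, deleting the $p$th or the $(p+1)$st element gives the same value of $h_i$. This holds for every $p$, so $h_i$ is constant on the $k$-subsets of $X$.
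\end{proof}

A component $C$ that is heavy for $I_0$ belongs to $\mathcal C_{r_k}$. By \eqref{eq:typical} and Hoeffding's inequality,
\begin{equation}\label{eq:good}
\sum_{r\in Y}\hat w_C(A_r)\le(\beta+\eps)t
\end{equation}
fails with probability at most $\exp(-\eps^2t/8k^2)$.

For disjoint $k$-sets $I,I'\subseteq Y$, the sets $\mathcal C(I)$ and $\mathcal C(I')$ are independent. By Claim~\ref{clm:heavy}, a component not heavy for $I_0$ belongs to one of them with probability less than $\delta$. So the probability that they share such a component is at most $\delta(\mathbb E|\mathcal C(I)|+\mathbb E|\mathcal C(I')|)\le2k^k\delta$.

For large $c_k$ we have $q\exp(-\eps^2t/8k^2)+2k^k\delta t^{2k}<1$. Fix an outcome in which none of these bad events occurs, and let $T=T(\{A_r:r\in Y\})$. This template is $H$-free. Consider one of its components. If it has two arcs with no common entry, then their common image $C$ is heavy for $I_0$, so $\hat w_C$ is a cover satisfying \eqref{eq:good}. Otherwise, weight $2k$ on the entries of one arc is a cover, of total weight at most $2k^2\le\eps t$.
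\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that $\lambda_\ell(H)$ is finite.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:degree}]
Let $\Delta=\Delta(H)$ and $N=3k^2\Delta n$. Consider a colouring on $N$ vertices with no red $P^{(k)}_{n,\ell}$, and hence no red tight path on $n$ vertices. Map $V(H)$ into it uniformly at random. By Fact~\ref{fact:turan}, a given edge is mapped to a red edge with probability at most $kn/N=1/(3k\Delta)$. Each edge meets fewer than $k\Delta$ others. By the Local Lemma, none of these events occurs with probability at least $(1-1/(k\Delta))^{e(H)}$.

The map fails to be injective with probability at most $v(H)^2/N$, so for large $n$ there is a blue $H$. Proposition~\ref{prop:lower} now gives $\lambda(T)\le3k^2\Delta$ for every $H$-free $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R_n=R(P^{(k)}_{n,\ell},H)$. Proposition~\ref{prop:lower} gives $\limsup n/R_n\le1/\lambda_\ell(H)$.

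For large $t$, choose $\eps=O_k(\sqrt{(\log t)/t})$ so that Lemma~\ref{lem:template} applies, and put $\beta=1/\lambda_{\ell,t}(H)-2\eps$. Let $N\gg L\gg t,v(H)$, and let $G$ be a colouring on $N$ vertices with no blue $H$. Every $L$-set $S$ has $\nu(G[S])\ge\beta L$, as otherwise Lemma~\ref{lem:template} gives an $H$-free template on $t$ vertices with $\lambda(T)\ge1/(\beta+\eps)>\lambda_{\ell,t}(H)$. If $\beta>3\eps$, then Lemma~\ref{lem:path} gives a red $\ell$-path on at least $(\beta-3\eps)N$ vertices. In any case,
\[\frac1{\lambda_\ell(H)}-5\eps\le\frac1{\lambda_{\ell,t}(H)}-5\eps\le\liminf\frac n{R_n}\le\limsup\frac n{R_n}\le\frac1{\lambda_\ell(H)}.\]
This proves the second assertion, and letting $t\to\infty$ proves the first.
\end{proof}

\section{Optimal templates}\label{sec:templates}

\subsection{Templates of bounded order}

A random sample of a template nearly preserves its value. When $\ell=2$, there is a sample size $t$ for which the number of relevant components is a small fraction of $t$. A correction of small weight then removes the sampling error completely.

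\begin{lem}\label{lem:bounded}
Let $\ell=2$ and $\Lambda\ge1$. There is a computable $t_0=t_0(k,\Lambda)$ with the following property. For every template $T$ whose constant multisets are red, there is a template $T'$ on at most $t_0$ vertices, with a colour-preserving map to $T$, such that $\lambda(T')\ge\min\{\lambda(T),\Lambda\}$.
\end{lem}

\begin{proof}
Put $\beta=1/\min\{\lambda(T),\Lambda\}$ and $\eta=1/\lceil6k\Lambda\rceil$. Take a probability vector $x$ with $\nu(T,x)\le\beta$, and covers $w_C$ with $\langle w_C,x\rangle\le\beta$. Let $v_1,v_2,\dots$ be independent random vertices with distribution $x$, and define
\[\delta_C=\mathbb P\bigl((v_1,v_2)\text{ lies in }C\bigr)+\mathbb P\bigl((v_1,v_1)\text{ lies in }C\bigr).\]
Then $\sum_C\delta_C\le2$.

For $j\ge1$, let $t_j=2^j/\eta$, and let $s_j$ be the number of components with $\delta_C>\eta/(6t_j)$. Summing a geometric series for each $C$ gives
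\[\sum_js_j\frac{\eta}{6t_j}\le\sum_C2\delta_C\le4.\]
So at most $48c_\eta/\eta$ indices $j$ have $s_j>t_j/(2c_\eta)$, where $c_\eta$ is given by Theorem~\ref{thm:VC}. We can therefore choose $t=t_j$ and $s=s_j$, with $t$ bounded in terms of $\eta$, such that
\[t\ge c_\eta(s+1)\qquad\text{and}\qquad(2et/\eta)2^{1-\eta t}<1/4.\]
Call the $s$ components counted by $s_j$ \emph{large}, and the others \emph{small}.

A \emph{$C$-pair} is a pair $(i,i')\in[t]^2$, possibly with $i=i'$, such that $(v_i,v_{i'})$ lies in $C$. If $C$ is small, the probability that there are $\eta t$ disjoint $C$-pairs is at most
\[\binom{t^2}{\eta t}\delta_C^{\eta t}\le\Bigl(\frac{et\delta_C}{\eta}\Bigr)^{\eta t}\le\frac{et\delta_C}\eta\,2^{1-\eta t}.\]
These bounds sum to less than $1/4$. Apply Theorem~\ref{thm:VC} to the points $(w_C(v_i))_{C\text{ large}}\in\mathbb R^s$. We can then fix $v_1,\dots,v_t$ such that:
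\begin{enumerate}[label=(\roman*)]
\item for each small $C$, some set of at most $2\eta t$ indices meets all $C$-pairs;
\item for each linear combination $\psi$ of the functions $w_C$ with $C$ large, and each real $u$, we have $|\{i\in[t]:\psi(v_i)>u\}|/t\le\mathbb P_{v\sim x}(\psi(v)>u)+\eta$.
\end{enumerate}

Let $\mathcal X$ be the compact convex set of probability vectors $\sum_{i\le t}a_i\one_{v_i}+\eta z$, where $0\le a_i\le1/t$, $\sum_ia_i=1-\eta$, and $z$ is a probability vector on $V(T)$.

\begin{clm}
Some $x'\in\mathcal X$ satisfies $\langle w_C,x'\rangle\le\beta$ for all large $C$.
\end{clm}

\begin{proof}
By the separating hyperplane theorem, it suffices to find, for each convex combination $\psi$ of these $w_C$, some $x'\in\mathcal X$ with $\langle\psi,x'\rangle\le\langle\psi,x\rangle$. Subtracting a constant, we may assume that $\min\psi=0$. Concentrate $z$ on a zero of $\psi$. Put $a_i=0$ for the $\eta t$ largest values $\psi(v_i)$, and $a_i=1/t$ otherwise. By (ii),
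\[\langle\psi,x'\rangle=\int_0^\infty\Bigl(\frac{|\{i:\psi(v_i)>u\}|}t-\eta\Bigr)^+du\le\int_0^\infty\mathbb P_{v\sim x}(\psi(v)>u)\,du=\langle\psi,x\rangle.\qedhere\]
\end{proof}

By Carath\'eodory's theorem, we may assume that $z$ is supported on at most $s+1$ vertices; relabel them $v_{t+1},\dots,v_{t'}$. Let $T'$ be the template on $[t']$ whose colours are pulled back along $i\mapsto v_i$. Give $i$ the weight $a_i$ if $i\le t$, and $\eta z_{v_i}$ otherwise. The weights sum to $1$.

Each component of $T'$ maps into a component $C$ of $T$. If $C$ is large, then $w_C$ pulls back to a cover of cost at most $\beta$. If $C$ is small, put $2k$ on the indices from (i) and on all indices above $t$. This is a cover of cost at most $2k(2\eta+\eta)\le\beta$. Hence $\lambda(T')\ge1/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $T$ is $H$-free, then so is the template $T'$ in Lemma~\ref{lem:bounded}. This proves that $\lambda_2(H)=\lambda_{2,t_0}(H)$.

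In \eqref{eq:dual} it suffices to consider the vertices of the rational polytope of covers. So $\lambda(T)$ is the largest optimum among finitely many rational linear programmes, one for each choice of such a cover for every component. It is therefore rational and computable. To compute $\lambda_2(H)$, take $\Lambda=3k^2\Delta(H)$. For the finite list, take all templates on at most $t_0(k,\Lambda+1)$ vertices with red constant multisets and $\lambda(T)>\Lambda$.
\end{proof}

\subsection{Explicit values}

Let $T$ be $H$-free and let $\nu(T,x)\le1$. The \emph{home} of a vertex $v$ is the component containing $(v,\dots,v)$. Partition $V(T)$ into classes $U_1,\dots,U_s$ according to their homes, and put $X_i=\sum_{v\in U_i}x_v$. The constant arcs show that $X_i\le1$, so $|x|\le s$.

\begin{proof}[Proof of Corollary~\ref{cor:middle}]
Let $u$ and $v$ have different homes. A multiset consisting of at least $\ell$ copies of each of them is blue, since otherwise there is an arc from $(u,\dots,u)$ to $(v,\dots,v)$. So $s\ge\chi(H)$ would imply $H\to T$. Thus $\lambda_\ell(H)\le\chi(H)-1$.
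\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:small}]
If $uuv$ is red, then $(u,v)$ and $(v,u)$ lie in the home of $u$. So for $u,v$ in different classes, at least one of $uuv$ and $uvv$ is blue. In particular, $H\to B_1$ forces $s=1$, which proves (a).

Suppose that $H\to B_4$ and $H\to B_5$. We claim that any three vertices from different classes induce a copy of $B_3$. Call them $1,2,3$. Assume first that $123$ is red. If $iij$ is red for distinct $i,j\in[3]$, then all six ordered pairs of distinct elements of $[3]$ lie in the home of $i$. This can happen for at most one $i$, say $i=3$. Then $112,122,113,223$ are all blue, so $H\to T$, a contradiction. Thus $123$ is blue. Now direct $i$ towards $j$ whenever $iij$ is blue. Every pair is directed at least one way, and there is no transitive triangle because $H\to B_4$. The digraph is therefore a directed triangle, as claimed.

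Every tournament on four vertices has a transitive triangle, so $s\le3$. Suppose that $s=3$. Changing one vertex of a triple in $U_1\times U_2\times U_3$ preserves its orientation. We may thus assume that $uuv$ is red for all $u\in U_i$ and $v\in U_{i+1}$, with indices modulo $3$. These arcs and the constant arcs show that $X_i+\min\{X_i/2,X_{i+1}\}\le1$. So either every $X_i$ is at most $2/3$, or $X_i+X_{i+1}\le1$ for some $i$. In both cases $|x|\le2$, which proves (c).

Under the conditions in (b) we also have $H\to B_5$. The claim and $H\to B_3$ give $s\le2$, and we may assume that $s=2$ and $X_1\ge X_2>0$. As $H\to B_2$, exactly one of $uuv$ and $uvv$ is red for each $u\in U_1$ and $v\in U_2$. Give an arc on this red multiset the weight $\frac32x_ux_v/X_1$. Within each of the two homes, use constant arcs to exhaust the rest of its own class. The two resulting fractional matchings have total size $X_1+X_2+X_2/2$, which is thus at most $2$. Hence $|x|=\frac23(X_1+\frac32X_2)+\frac13X_1\le5/3$.
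\end{proof}

\section{Upper bounds for tight paths}\label{sec:tight}

To lose only a constant, we cover the colouring by boundedly many paths using Theorem~\ref{thm:cycles}, and join them through a few red cliques of constant size.

\subsection{Hubs}

Two members of a homogeneous family are \emph{separated} if their union is not a red clique. We consider colourings $G$ with the following property:
\begin{itemize}
\item[$(*)$] there is no blue $H$, and no homogeneous family of $r+1$ pairwise separated sets of size $v(H)$.
\end{itemize}
Given red cliques $K_1,\dots,K_s$, called \emph{hubs}, and an integer $D$, a set $Q$ is \emph{$i$-attached} if there are $D$ disjoint $k$-sets $f\subseteq K_i\setminus Q$ for which $Q\cup f$ is a red clique. Subsets of $i$-attached sets are $i$-attached. We write $K=\bigcup_iK_i$.

\begin{lem}\label{lem:hubs}
For all $H$, $r$, $b\ge k$ and $g\colon\mathbb N\to\mathbb N$ there is $M$ such that the following holds for every colouring $G$ on at least $M$ vertices with property $(*)$. There are $\alpha\le M$, $s\le r$ and a homogeneous family of pairwise separated hubs $K_1,\dots,K_s$ such that, with $D=g(\alpha)$:
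\begin{enumerate}[label=\normalfont(\alph*)]
\item $kD+b\le|K_i|\le M$, so every $b$-subset of $K_i$ is $i$-attached;
\item every $\alpha$-set disjoint from $K$ contains a $b$-set that is $i$-attached for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M_{r+1}=\max\{b,v(H)\}$. For $s=r,\dots,1$, use Fact~\ref{fact:ramsey} to choose $\alpha_s$ such that any $s+1$ disjoint $\alpha_s$-sets contain a homogeneous family of $M_{s+1}$-sets, and put $M_s=\alpha_s\bigl(r\binom{\alpha_s}bg(\alpha_s)+b\bigr)$. Let $M\gg M_1$.

Take the largest $s\le r+1$ for which there is a homogeneous family $K_1,\dots,K_s$ of pairwise separated $M_s$-sets. Ramsey's theorem and $(*)$ give $1\le s\le r$, and each $K_i$ is a red clique. Put $\alpha=\alpha_s$, and split each hub into $M_s/\alpha$ blocks of size $\alpha$.

Let $X$ be an $\alpha$-set disjoint from $K$. For each $j$, apply Fact~\ref{fact:ramsey} to $X$ and the $j$th blocks of the hubs. The subsets of the hubs remain pairwise separated. By the maximality of $s$, some $b$-subset of $X$ therefore forms a red clique with a $k$-subset of the $j$th block of some hub. The same $b$-set and the same hub occur for at least $D$ values of $j$.
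\end{proof}

An \emph{$i$-piece} is a red tight path outside $K$ whose first $k-1$ vertices and last $k-1$ vertices are both $i$-attached. If $D\ge10k(c+1)$, then any $c$ disjoint $i$-pieces lie on one red tight path. Indeed, we may greedily extend each piece at both ends by disjoint $k$-subsets of $K_i$, and then concatenate the results inside the clique $K_i$.

In what follows, the number of pieces is always bounded in terms of $\alpha$ and constants chosen before $g$. We choose $g$ large enough for all of them to be joined.

For $k=3$, a \emph{bridge} is a red clique formed by two disjoint pairs, one $i$-attached and the other $j$-attached, where $i\ne j$.

\begin{lem}\label{lem:plain}
In the setting of Lemma~\ref{lem:hubs}, if $G$ has no red tight path on $n$ vertices, then $v(G)\le sn+O(1)$. If $k=3$ and there is a bridge, then $v(G)\le(s-1)n+O(1)$.
\end{lem}

\begin{proof}
Give each attached $k$-set outside $K$ a colour $i$ for which it is $i$-attached. These sets form a $k$-graph with independence number less than $\alpha$. By Theorem~\ref{thm:cycles}, boundedly many disjoint pieces cover all but $O(1)$ vertices of $G$. Joining the $i$-pieces for each $i$ gives the first bound.

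If there is a bridge between $i$ and $j$, set its four vertices aside first. The path through the $i$-pieces can then be continued from $K_i$ across the bridge to $K_j$, and on through the $j$-pieces.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:two}]
Given two separated sets of size $v(H)$, there is $j\in[k-1]$ such that all edges in their union with exactly $j$ vertices in the first set are blue. This gives a blue $H$. So every colouring with no blue $H$ satisfies $(*)$ with $r=1$, and Lemma~\ref{lem:plain} applies. The bound $R(P^{(k)}_{n,k-1},H)\ge n$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:additive}}

The lower bound is in Theorem~\ref{thm:BL}. For the upper bound we follow Boyadzhiyska and Lo~\cite{BL} in using induction on $\chi$, and in lengthening a path by inserting a new vertex after every second vertex. The additional task is to do so with only boundedly many interruptions.

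Let $H=H(TT_\chi,m)$ and $r=\vec R(\chi)-1$, and let $n$ be large. Let $G$ be a colouring with no red $P^{(3)}_{n,2}$ and no blue $H$, on $N$ vertices, where $\frac23rn\le N\le rn$. It suffices to show that $N\le\frac23rn+O(1)$.

In a homogeneous family of pairwise separated sets, direct $A$ towards $B$ if the triples of type $AAB$ are blue. Every pair is directed at least one way. If the sets have size at least $m$, there is no transitive tournament on $\chi$ of them. So $(*)$ holds.

Choose $b$ such that any $\chi+1$ disjoint $b$-sets contain a homogeneous family of sets of size $\max\{m,4\}$. Put
\[\gamma=\frac1{100\binom b4},\qquad\eta=\frac{\gamma}{400r^3},\]
and apply Lemma~\ref{lem:hubs}. Let $\theta\le\gamma/r$ be small and positive in terms of $\alpha,\eta,b$ and $r$.

If $\chi=3$, then $r=3$, and by Lemma~\ref{lem:plain} we may assume that $s=3$ and that there is no bridge. In this case any three pairwise separated sets as above form a directed triangle. We label the hubs modulo $3$ so that the triples of type $K_iK_iK_{i+1}$ are red.

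\begin{clm}\label{clm:U}
There is a partition $U_1,\dots,U_s$ of $V(G)\setminus K$ such that every $X\subseteq U_i$ with $|X|\ge\eta N$ contains at least $\theta N^b$ sets of size $b$ that are $i$-attached.
\end{clm}

\begin{proof}
Call a set \emph{$i$-sparse} if it contains fewer than $\theta N^b$ such $b$-sets. At stage $i$ we are given at most $\eta^{1-i}$ disjoint sets, each $j$-sparse for all $j<i$; at stage $1$ the only set is $V(G)\setminus K$. From each of them, remove $i$-sparse subsets of size at least $\eta^iN$ for as long as possible. The remainders together form $U_i$. The removed subsets, of which there are at most $\eta^{-i}$, pass to the next stage.

A subset of $U_i$ of size at least $\eta N$ meets some remainder in at least $\eta^iN$ vertices, so it is not $i$-sparse. By Lemma~\ref{lem:hubs}(b), a set $X$ outside $K$ with $|X|\ge\eta^sN$ contains at least $\binom{|X|}b/\binom\alpha b>s\theta N^b$ attached $b$-sets. So nothing is removed at stage $s$.
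\end{proof}

For a $4$-set $e$, let $\Gamma(e)$ be the set of vertices $y\notin e$ that form a red edge with every pair in $e$. If $\chi\ge4$, call a vertex set $F$ \emph{$i$-safe} when $|F|\le1.2n$. If $\chi=3$, call it \emph{$i$-safe} when $|U_{i+1}\setminus F|\ge n/50$.

\begin{clm}\label{clm:supply}
If $F$ is $i$-safe and $Q$ is an $i$-attached $b$-set outside $K$, then some $4$-set $e\subseteq Q$ has $|\Gamma(e)\setminus F|\ge\gamma n$.
\end{clm}

\begin{proof}
Suppose not, and let $F'$ be the union of $F$, $Q$ and all the sets $\Gamma(e)$ with $e\subseteq Q$. Then $|F'\setminus F|\le n/100+b$. For a contradiction, we find $e\subseteq Q$ with $\Gamma(e)\not\subseteq F'$.

Let $\chi\ge4$. Since $\vec R(\chi)\ge\vec R(\chi-1)+2$ (see~\cite[Section~5.2]{BL}), at least $\frac23(\vec R(\chi-1)-1)n+n/10$ vertices lie outside $F'$. By induction they span a blue $H(TT_{\chi-1},b)$. Shrink its classes and $Q$ to a homogeneous family. As there is no blue $H$, the triples of type $QQA$ are red for one of the classes $A$, as required.

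Let $\chi=3$. By Claim~\ref{clm:U}, the set $U_{i+1}\setminus F'$ contains an $(i+1)$-attached $b$-set $Q'$. Shrink $Q,Q',K_{i+1},K_{i+2}$ to a homogeneous family. There is no bridge, so sets attached to different hubs are separated. Thus $(Q,K_{i+1},K_{i+2})$ and $(Q,Q',K_{i+2})$ both form directed triangles. The first shows that the triples $K_{i+2}K_{i+2}Q$ are red. The second then shows that the triples $QQQ'$ are red.
\end{proof}

Call a $4$-set $e$ \emph{$i$-rich} if it is $i$-attached and $|\Gamma(e)\setminus U_i|\ge\gamma n$. Selecting each vertex with probability $1/(40r)$ and applying Chernoff's inequality, we find a set $Z$ with $|Z|\le n/20$ such that
\begin{equation}\label{eq:reserve}
|(\Gamma(e)\cap Z)\setminus U_i|\ge\frac{\gamma n}{80r}\qquad\text{for all $i$ and all $i$-rich $e$.}
\end{equation}

Let $a_1\dots a_{2j}$ be a $4$-uniform tight path of $i$-rich sets outside $K$, and put $e_h=\{a_{2h-1},\dots,a_{2h+2}\}$. Given distinct vertices $y_h\in\Gamma(e_h)$ outside this path and outside $K$, the sequence
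\[a_1a_2y_1a_3a_4y_2\dots y_{j-1}a_{2j-1}a_{2j}\]
is an $i$-piece on $3j-1$ vertices. We call it a \emph{full} piece, with \emph{primary} vertices $a_h$ and \emph{secondary} vertices $y_h$. Our aim is to make all but $O(1)$ vertices primary. Pieces with different indices $i$ are allowed to intersect.

\paragraph{Covering most vertices.}
For each $i$ we construct disjoint $i$-pieces one at a time. Let $A_i\subseteq U_i$ and $Y_i$ be the current sets of their primary and secondary vertices. As long as $X=U_i\setminus A_i$ has at least $\eta N$ vertices, put $F=U_i\cup K\cup Z\cup Y_i$ and proceed as follows.

If $F$ is $i$-safe, then Claims~\ref{clm:U} and~\ref{clm:supply} give at least $\theta N^4$ sets $e\subseteq X$ of size $4$ that are $i$-attached and satisfy $|\Gamma(e)\setminus F|\ge\gamma n$. By Fact~\ref{fact:turan}, they contain a tight path on $2\lfloor\theta N/2\rfloor\le\gamma n$ vertices. Complete it greedily to a full piece, with secondary vertices outside $F$.

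If $F$ is not $i$-safe, call $i$ \emph{starved}. In this case use the $i$-attached $4$-sets in $X$ in the same way to add an $i$-piece of $2\lfloor\theta N/2\rfloor$ primary vertices and no secondary ones.

The process stops after at most $2/\theta$ steps. Joining the pieces shows that $|A_i|+|Y_i|<n$, and so $|U_i|+|Y_i|\le1.001n$. Hence $|F|\le1.2n$ throughout, and for $\chi\ge4$ no index is starved.

Let $\chi=3$. If $i$ is starved, then $|U_{i+1}|\le|Y_i|+|Z|+n/50$, so $|U_i|+|U_{i+1}|\le1.1n$. If $i$ is not starved, then $\frac32|A_i|\le n+O(1)$, so $|U_i|\le0.7n$. Recall that $\sum_i|U_i|\ge2n-O(1)$. Thus, if $i$ is starved, then so is $i+2$. All three indices would then be starved, giving $\sum_i|U_i|\le1.65n$, a contradiction. So no index is starved, and $|U_i|\ge n/2$ for each $i$.

For every $\chi$, we conclude that all the pieces are full and that each $U_i$ is $i$-safe.

\paragraph{Covering the rest.}
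Let $W=\bigcup_i(U_i\setminus A_i)$, so that $|W|\le r\eta N\le\gamma n/(400r)$. By Lemma~\ref{lem:hubs}(b) and Claim~\ref{clm:supply} with $F=U_i$, every $\alpha$-subset of $W$ contains a $4$-set that is $i$-rich for some $i$. By Theorem~\ref{thm:cycles}, all but $O(1)$ vertices of $W$ can be covered by boundedly many disjoint $4$-uniform tight paths of even order, each consisting of $i$-rich sets for a single $i$.

Fix $i$. The new paths with index $i$ need secondary vertices, and the vertices of $Y_i\cap W$ must be replaced. Altogether, at most $2|W|$ sets $e_h$ need a new secondary vertex, and all of them are $i$-rich. Since $3|W|+|K|<\gamma n/(80r)$, by \eqref{eq:reserve} we can choose distinct ones in $Z\setminus(U_i\cup W\cup K)$. They avoid all primary vertices with index $i$, and they avoid $Y_i$ because $Y_i\cap Z=\emptyset$.

We now have boundedly many disjoint full $i$-pieces. If they have $p_i$ primary vertices in total, then joining them gives $\frac32p_i-O(1)<n$. Therefore
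\[N\le\sum_{i\le s}p_i+O(1)\le\tfrac23rn+O(1).\]
This proves Theorem~\ref{thm:additive}.\qed

\section{Conclusion and open problems}\label{sec:conclusion}

Theorem~\ref{thm:main} shows that templates give the right linear term for all $\ell$-paths. Three natural strengthenings are not proved here.

First, is the supremum $\lambda_\ell(H)$ attained when $\ell\ge3$? A sample of $t$ vertices contains about $t^\ell$ tuples, so it could meet on the order of $t^{\ell-1}$ components in linearly many disjoint tuples each. The proof of Lemma~\ref{lem:bounded} can correct only a small multiple of $t$ constraints, which is why it requires $\ell=2$.

Second, is $R(P^{(3)}_{n,2},H)=\lambda_2(H)n+O(1)$ for every $3$-graph $H$? The lower bound follows from Theorem~\ref{thm:finite} and Proposition~\ref{prop:lower}. We have proved the upper bound only in the cases covered by Theorems~\ref{thm:additive} and~\ref{thm:two}.

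Finally, we have not determined the additive constant in Theorem~\ref{thm:additive}, so the exact value asked for in~\cite{BL} remains open. It would also be interesting to find the analogue of Theorem~\ref{thm:main} for $\ell$-cycles, where the lengths of the closed walks in each component must be taken into account.

\end{document}
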